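\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\ev}{\operatorname{ev}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[$C^*$-algebras and local homeomorphisms]{The $C^*$-algebras of non-invertible local homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every unital Kirchberg algebra in the UCT class is the $C^*$-algebra of an exact local homeomorphism of the product of the Cantor set and the circle. For connected spaces we find two arithmetic conditions on the class of the unit. They are always necessary, and they are sufficient when $K_0$ has finite torsion. On a closed manifold every non-injective local diffeomorphism is shown to be homotopic to an exact local homeomorphism.
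\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to determine which simple $C^*$-algebras are produced by the construction of Renault, Deaconu and Anantharaman-Delaroche, \cite{Re}, \cite{De}, \cite{An}, when it is applied to a non-invertible local homeomorphism of a compact space. Andersen and Thomsen, \cite{AT}, listed the algebras that come from affine maps on tori of dimension at most three. Here we consider all local homeomorphisms, first on arbitrary compact spaces, then on connected spaces, and finally on closed manifolds.

When the space is finite dimensional, such a simple algebra is a unital Kirchberg algebra satisfying the UCT, by a theorem of Carlsen and Thomsen, \cite{CT}. Our first result is that there is no other restriction. \emph{Every unital Kirchberg algebra satisfying the UCT is the $C^*$-algebra of an exact local homeomorphism of the product of the Cantor set and the circle}, cf. Theorem \ref{main}. The Cantor set alone gives precisely the algebras with free $K_1$-group, among them $\mathcal O_\infty$, cf. Theorem \ref{cantor}.

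Several groupoid models for Kirchberg algebras are known, but they go beyond everywhere defined maps of compact spaces. Those of Spielberg, \cite{Sp}, and of Clark, Fletcher and an Huef, \cite{CFH}, use graphs of higher rank. Katsura's topological graphs, \cite{Ka1}, \cite{Ka2}, and the principal models of Evington and Sibbel, \cite{ES}, give partially defined maps on locally compact spaces. The closest result is a recent one by Deeley, Putnam and Strung, \cite{DPS2}. They start from surjective local homeomorphisms and obtain all stable UCT Kirchberg algebras by passing to orbit-breaking subgroupoids. Theorem \ref{main} shows that no orbits need to be broken, and it also controls the class of the unit.

For connected spaces the answer is arithmetic. Suppose that the torsion subgroup of $K_0(\mathcal A)$ is finite. \emph{A unital UCT Kirchberg algebra $\mathcal A$ then comes from a $d$-to-one local homeomorphism of a compact connected space if and only if some homomorphism $K_0(\mathcal A)\to\mathbb Z_{d-1}$ takes $[1]$ to $1$, and $(d-1)[1]$ is annihilated by a power of $d!$}, cf. Theorem \ref{connected}. For instance, $M_2(\mathcal O_5)$ and $M_3(\mathcal O_{19})$ come from connected spaces while $M_3(\mathcal O_{10})$ does not. The two conditions are necessary for arbitrary $K_0$, but we have not decided whether they are always sufficient. Up to stable isomorphism connectedness is no restriction at all.

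By Theorem 4.3 of \cite{AT}, many homotopy classes of self-coverings of a torus contain no strongly transitive affine map. We show that this obstruction disappears when the map is not required to be affine. \emph{On any closed connected manifold, every non-injective local diffeomorphism is homotopic to an exact local homeomorphism}, and the resulting simple $C^*$-algebra depends only on the homotopy class, cf. Theorem \ref{manifold}. The maps we obtain are only continuous. In Section \ref{tori} we use this to list the simple algebras of all non-injective local homeomorphisms on tori of every dimension.

In all three constructions the local homeomorphism is the shift on the path space of a compact topological graph. The idea of encoding $K_0$ and $K_1$ by two matrices acting on circles is Katsura's, \cite{Ka1}, and it extends Szyma\'nski's work on infinite graphs, \cite{Sz}. What has to be added is a way to compactify the graph without changing its $K$-theory. In the connected case the class of the unit is governed by coverings of lens spaces, and connectedness is proved by an argument familiar from self-similar groups, \cite{N}. On manifolds we combine a collapse in the style of Federer and Fleming, \cite{FF}, with Brown's theorem on inverse limits, which was used to construct dynamical systems by Barge and Martin, \cite{BM}.

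\section{Local homeomorphisms and their algebras}

\subsection{The definition}

All local homeomorphisms in this paper are surjective maps between compact metrizable spaces. When $\varphi:X\to X$ is such a map, $C^*_r(\Gamma_\varphi)$ is the reduced $C^*$-algebra of the \'etale groupoid
$$
\Gamma_\varphi=\{(x,n-m,y):\ n,m\in\mathbb N,\ \varphi^n(x)=\varphi^m(y)\},
$$
cf. Section 2.1 of \cite{AT}. The map $\varphi$ is \emph{strongly transitive} if for every non-empty open set $U$ there is an $N$ with $\bigcup_{j\le N}\varphi^j(U)=X$. It is \emph{exact} if $N$ can be chosen with $\varphi^N(U)=X$.

By a \emph{Kirchberg algebra} we shall always mean a unital, separable, nuclear, simple and purely infinite $C^*$-algebra which satisfies the UCT. By the Kirchberg--Phillips theorem, \cite{Ph}, these algebras are classified up to isomorphism by $(K_0,[1],K_1)$, and up to stable isomorphism by $(K_0,K_1)$. The next statement combines \cite{DS}, Corollary 6.6 of \cite{CT} and Corollary 2.4 of \cite{AT}.

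\begin{thm}\label{known}
Let $\varphi$ be a non-injective local homeomorphism of a space of finite covering dimension. Then $C^*_r(\Gamma_\varphi)$ is simple if and only if $\varphi$ is strongly transitive, and in that case it is a Kirchberg algebra.
\end{thm}

\subsection{The exact sequence}

A local homeomorphism $s:E\to Z$ is a finite covering, and the direct image of vector bundles defines the transfer $s_!:K^*(E)\to K^*(Z)$. The transfer is functorial, it commutes with pull-back of coverings, and $s_!s^*x=s_!(1)x$.

The algebra $C^*_r(\Gamma_\varphi)$ is the Cuntz--Pimsner algebra of a correspondence $\mathcal E_\varphi$ over $C(X)$, cf. Section 2.3 of \cite{AT}. This correspondence is $C(X)$, with the left action given by multiplication and the right action given through $\varphi$. It induces $\varphi_!$ on $K$-theory. By Pimsner's theorem on the Toeplitz extension, \cite{Pi}, the maps
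\begin{equation}\label{triangle}
C(X)\xrightarrow{\ 1-[\mathcal E_\varphi]\ }C(X)\xrightarrow{\ \iota\ }C^*_r(\Gamma_\varphi)
\end{equation}
are part of an exact triangle in the category $KK$, cf. \cite{MN}. Here $\iota$ is the canonical unital embedding. In particular there are exact sequences
\begin{equation}\label{six}
0\to\coker\bigl(1-\varphi_!|_{K^j(X)}\bigr)\xrightarrow{\iota_*}K_j(C^*_r(\Gamma_\varphi))\to\ker\bigl(1-\varphi_!|_{K^{j+1}(X)}\bigr)\to0,
\end{equation}
for $j=0,1$, cf. Theorem 2.5 of \cite{AT}.

\subsection{Homotopy}

Theorem 2.7 of \cite{AT} compares maps which are homotopic through local homeomorphisms. On a manifold an ordinary homotopy is enough.

\begin{prop}\label{homotopy}
Let $\varphi_0$ and $\varphi_1$ be homotopic, non-injective and strongly transitive local homeomorphisms of a closed connected manifold $M$. Then $C^*_r(\Gamma_{\varphi_0})\simeq C^*_r(\Gamma_{\varphi_1})$.
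\end{prop}

\begin{proof}
Lift the homotopy through the covering $\varphi_0$, starting from the identity map. This gives a map $g$, homotopic to the identity, with $\varphi_0\circ g=\varphi_1$. It is a covering which is surjective on $\pi_1$, hence a homeomorphism. So $\mathcal E_{\varphi_1}$ is obtained from $\mathcal E_{\varphi_0}$ by twisting the left action with $g^{-1}$, and the two correspondences have the same $KK$-class. The triangles \eqref{triangle} are therefore isomorphic, by an isomorphism which is the identity on $C(M)$. The resulting $KK$-equivalence preserves $[1]$, and the Kirchberg--Phillips theorem applies.
\end{proof}

\subsection{Path spaces}

A \emph{compact graph} $(Z,E,s,r)$ consists of compact metrizable spaces $Z$ and $E$, a local homeomorphism $s:E\to Z$, and a continuous surjection $r:E\to Z$. Put
$$
E^k=\{(e_1,\dots,e_k):\ s(e_j)=r(e_{j+1}),\ j<k\},
$$
and define $s_k,r_k:E^k\to Z$ by $s_k(e)=s(e_k)$ and $r_k(e)=r(e_1)$. The \emph{path space} is the inverse limit $X=\varprojlim E^k$, whose points are the infinite paths $(e_1,e_2,\dots)$. Let $\pi_k:X\to E^k$ be the projection and put $\pi=r\circ\pi_1$. These maps are surjective. The \emph{shift} $\sigma:X\to X$ deletes the first edge.

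We say that $z$ \emph{reaches} a set $U\subseteq Z$ in $k$ steps if $s_k(e)=z$ and $r_k(e)\in U$ for some $e\in E^k$. Thus one step consists in choosing a point of $s^{-1}(z)$ and applying $r$. The graph is \emph{mixing} if for every non-empty open $U$ there is an $N$ such that every point reaches $U$ in exactly $N$ steps.

\begin{lemma}\label{paths}
\begin{enumerate}
\item[a)] The shift is a local homeomorphism, $\sigma^{-1}(x)$ is in bijection with $s^{-1}(\pi(x))$, and $\dim X\le\dim Z$.
\item[b)] If the graph is mixing, $\sigma$ is exact.
\item[c)] Put $\Theta=s_!r^*:K^*(Z)\to K^*(Z)$. Then $\pi^*$ induces isomorphisms from the kernel and cokernel of $1-\Theta$ onto those of $1-\sigma_!$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) The map $s_k$ is a composition of pull-backs of $s$, hence a finite covering, and so $\dim E^k=\dim Z$. The map $(\pi_k,\sigma^k)$ identifies $X$ with $\{(e,x):s_k(e)=\pi(x)\}$. Thus $\sigma^k$ is the pull-back of $s_k$ along $\pi$, and a) follows.

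b) The sets $\pi_k^{-1}(O)$, with $O\subseteq E^k$ open, form a base for the topology. We have $\sigma^k(\pi_k^{-1}(O))=\pi^{-1}(U)$, where $U=s_k(O)$ is open. If every point reaches $U$ in $N$ steps, then $\sigma^N(\pi^{-1}(U))=X$.

c) Since the transfer commutes with pull-backs,
$$
\sigma_!^k\,\pi_k^*=\pi^*(s_k)_!\qquad\text{and}\qquad(s_k)_!\,r_k^*=\Theta^k .
$$
As $\pi=r_k\circ\pi_k$, we get $\sigma_!\pi^*=\pi^*\Theta$. Now $K^*(X)=\varinjlim K^*(E^k)$. Hence every element of $K^*(X)$ is mapped into the range of $\pi^*$ by a power of $\sigma_!$. If $\pi^*x=0$, then $r_k^*x=0$ for some $k$, and so $\Theta^kx=0$. It follows that $1-\Theta$ is invertible on $\ker\pi^*$ and that $1-\sigma_!$ is invertible on $\coker\pi^*$. The snake lemma completes the proof.
\end{proof}

\section{Local homeomorphisms of the Cantor set times the circle}

\subsection{Presentations of abelian groups}

Let $V=\mathbb N\cup\{\infty\}$ be the one-point compactification of $\mathbb N$. Then $C(V,\mathbb Z)=\mathbb Z1\oplus\Lambda$, where $\Lambda$ is the free abelian group on the characteristic functions $\delta_v$, $v\in\mathbb N$.

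\begin{lemma}\label{matrix}
Let $G$ be a countable abelian group, $u\in G$, and $F$ a countable free abelian group. There is an endomorphism $T\delta_w=\sum_vT_{vw}\delta_v$ of $\Lambda$ such that
\begin{enumerate}
\item[i)] $T_{vw}\in\{0,1,-1\}$, and each row has at most three non-zero entries,
\item[ii)] $\ker T\simeq F$ and $(\coker T,[\delta_0])\simeq(G,u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Map the free abelian group on $e_i$, $i\in\mathbb N$, onto $G$ with $e_0\mapsto u$, and choose a basis $\{\rho_j\}$ for the kernel. Write each $\rho_j$ as a finite sum of terms $\pm e_i$. Introduce new generators $e_{i,k}$, $k\in\mathbb N$, and form $\tilde\rho_j$ by replacing each term $\pm e_i$ by a term $\pm e_{i,k}$, never using the same $e_{i,k}$ twice.

The elements $e_{i,k}-e_{i,k+1}$ are a basis for the kernel of the map $e_{i,k}\mapsto e_i$. Together with the $\tilde\rho_j$ they are therefore a basis for the kernel of the resulting map onto $G$. Each generator occurs in at most three of these relations. Enumerate the generators as $\delta_v$, with $\delta_0=e_{0,0}$. As the columns of $T$ take the relations together with $\rank F$ zero columns.
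\end{proof}

An operator on $C(V,\mathbb Z)$ is \emph{elementary} if it has the form $f\mapsto1_C\cdot(f\circ g)$, where $C\subseteq V$ is closed and open and $g:V\to V$ is continuous.

\begin{lemma}\label{operator}
With $G$, $u$ and $F$ as above, there is an integral linear combination $T$ of elementary operators on $C(V,\mathbb Z)$ such that $\ker T\simeq F$ and $(\coker T,[1])\simeq(G,u)$.
\end{lemma}

\begin{proof}
Take the matrix from Lemma \ref{matrix}. For $v\in\mathbb N$, let $g_1(v),g_2(v),g_3(v)$ list the indices $w$ with $T_{vw}=1$, the list being completed with $\infty$. Define $h_1(v),h_2(v),h_3(v)$ in the same way from the entries $-1$. Let all six maps fix $\infty$. They are continuous because each column is finite. Put
$$
Tf=\sum_{l=1}^3(f\circ g_l-f\circ h_l)+f(\infty)\,1_{V\setminus\{0\}} .
$$
This operator extends the given one on $\Lambda$, and $T1=1-\delta_0$. Since $Tf(\infty)=f(\infty)$, its kernel lies in $\Lambda$. Its cokernel is $\Lambda/T\Lambda$, with $[1]=[\delta_0]$.
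\end{proof}

\subsection{The realisation of Kirchberg algebras}

\begin{thm}\label{main}
The following conditions on a $C^*$-algebra $\mathcal A$ are equivalent.
\begin{enumerate}
\item[i)] $\mathcal A$ is a Kirchberg algebra.
\item[ii)] $\mathcal A\simeq C^*_r(\Gamma_\varphi)$ for a non-injective and strongly transitive local homeomorphism $\varphi$ of a finite dimensional space.
\item[iii)] $\mathcal A\simeq C^*_r(\Gamma_\varphi)$ for an exact local homeomorphism of the form
$$
\varphi:\Omega\times\mathbb T\to\Omega\times\mathbb T,\qquad\varphi(\omega,z)=(\sigma(\omega),z^{b(\omega)}),
$$
where $\Omega$ is the Cantor set and $b:\Omega\to\mathbb Z$ is continuous with $|b|\ge2$.
\end{enumerate}
\end{thm}

\begin{proof}
The implication iii) $\Rightarrow$ ii) is clear, and ii) $\Rightarrow$ i) is Theorem \ref{known}. Assume i). By Lemma \ref{operator} there are injective operators $T_0$ and $T_1$, both integral combinations of elementary operators, such that
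$$
(\coker T_0,[1])\simeq(K_0(\mathcal A),[1]),\qquad\coker T_1\simeq K_1(\mathcal A).
$$
Let $\mathcal S$ be a finite set of elementary operators which contains those used to express $T_0$ and $T_1$. We also include in $\mathcal S$ the three operators with $C=V$ given by the identity map, the constant map $0$, and the map $v\mapsto v+1$, which fixes $\infty$. For an integer $m$ put $P=m\sum_{\gamma\in\mathcal S}\gamma$, and define operators on $C(V,\mathbb Z)^2$ by
$$
A=\begin{pmatrix}1+T_0+P&P\\1+T_0+P&2+P\end{pmatrix},\qquad
B=\begin{pmatrix}1+T_1&0\\0&2\end{pmatrix}.
$$
Then
\begin{equation}\label{factor}
A-1=\begin{pmatrix}1&0\\1&1\end{pmatrix}\begin{pmatrix}T_0&P\\0&1\end{pmatrix}\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\end{equation}
Hence $\ker(1-A)\simeq\ker T_0$, and $f\mapsto(f,f)$ induces an isomorphism $\coker T_0\simeq\coker(1-A)$. Likewise $1-B$ has the same kernel and cokernel as $T_1$. This holds for every $m$. We take $m$ so large that we can write
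$$
A_{ij}=\sum_{\gamma\in\mathcal S}a_{ij\gamma}\gamma,\qquad B_{ij}=\sum_{\gamma\in\mathcal S}b_{ij\gamma}\gamma,\qquad a_{ij\gamma}\ge2|b_{ij\gamma}|+4,
$$
for all $i,j\in\{1,2\}$ and all $\gamma\in\mathcal S$.

Put $Z=V\times\{1,2\}$. Let $\gamma\in\mathcal S$ be given by $C$ and $g$. By an \emph{edge family of type $(i,j,\gamma)$} we mean a copy of $C$ equipped with the maps $s(v)=(v,i)$ and $r(v)=(g(v),j)$. Such a family contributes $\gamma$ to the $(i,j)$-entry of $s_!r^*$.

Let $E$ be the disjoint union, over all types, of $|b_{ij\gamma}|+2$ edge families of type $(i,j,\gamma)$. Assign to each family an integer $b$ with $|b|\ge2$. We do this so that, for each type, the absolute values add up to $a_{ij\gamma}$ and the signs add up to $b_{ij\gamma}$. This is possible by the choice of $m$.

Since $\mathcal S$ contains the identity, $(Z,E,s,r)$ is a compact graph. Every non-empty open subset of $Z$ contains a point $(k,j)$ with $k\in\mathbb N$. Every point of $Z$ reaches $(0,j)$ in one step, and then $(k,j)$ in $k$ further steps. So the graph is mixing. By Lemma \ref{paths} its path space $\Omega$ is zero-dimensional, and the shift $\sigma$ is exact and non-injective. Exactness rules out isolated points, so $\Omega$ is a Cantor set.

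Now consider the compact graph $(Z\times\mathbb T,E\times\mathbb T,\hat s,\hat r)$, where
$$
\hat s(e,z)=(s(e),z^{b(e)}),\qquad\hat r(e,z)=(r(e),z).
$$
Its path space is $\Omega\times\mathbb T$. Its shift $\varphi$ has the form in iii), with $b$ evaluated on the first edge. Let $O\subseteq\Omega$ be open and non-empty and let $J\subseteq\mathbb T$ be an open arc. Since $|b|\ge2$, we have $\varphi^k(O\times J)=\sigma^k(O)\times\mathbb T$ for all large $k$. Hence $\varphi$ is exact.

The transfer of $z\mapsto z^b$ is multiplication by $|b|$ on $K^0(\mathbb T)$ and by the sign of $b$ on $K^1(\mathbb T)$. Therefore $\hat s_!\hat r^*$ equals $A$ on $K^0(Z\times\mathbb T)=C(V,\mathbb Z)^2$, and it equals $B$ on $K^1(Z\times\mathbb T)=C(V,\mathbb Z)^2$. Both $1-A$ and $1-B$ are injective. By \eqref{six} and Lemma \ref{paths},
$$
K_0(C^*_r(\Gamma_\varphi))\simeq\coker(1-A),\qquad K_1(C^*_r(\Gamma_\varphi))\simeq\coker(1-B).
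$$
The unit corresponds to $(1,1)$, and hence to $[1]\in\coker T_0$. Theorem \ref{known} and the Kirchberg--Phillips theorem give $C^*_r(\Gamma_\varphi)\simeq\mathcal A$.
\end{proof}

The dimension cannot be lowered in general.

\begin{thm}\label{cantor}
A Kirchberg algebra $\mathcal A$ is the $C^*$-algebra of a local homeomorphism of a zero-dimensional space if and only if $K_1(\mathcal A)$ is free. In that case it is the $C^*$-algebra of an exact local homeomorphism of the Cantor set.
\end{thm}

\begin{proof}
If $X$ is zero-dimensional, then $K^1(X)=0$. By \eqref{six}, $K_1(C^*_r(\Gamma_\varphi))$ is then a subgroup of the free group $C(X,\mathbb Z)$.

Conversely, let $K_1(\mathcal A)$ be free. Choose $T_0$ with kernel $K_1(\mathcal A)$ and with $(\coker T_0,[1])\simeq(K_0(\mathcal A),[1])$. Form $A$ as above, with all $a_{ij\gamma}\ge1$, and let $E$ consist of $a_{ij\gamma}$ edge families of each type. As before, the shift is an exact local homeomorphism of a Cantor set, and now $s_!r^*=A$. By \eqref{factor}, \eqref{six} and Lemma \ref{paths}, its algebra has the same invariant as $\mathcal A$.
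\end{proof}

A product with a suitable minimal homeomorphism removes the periodic points. This device was used by Evington and Sibbel in \cite{ES}.

\begin{cor}
Every Kirchberg algebra is the $C^*$-algebra of a strongly transitive local homeomorphism without periodic points on a finite dimensional space. In particular, the groupoid can be chosen principal.
\end{cor}

\begin{proof}
By \cite{DPS1} there is an infinite, finite dimensional, compact metric space $Y$ with the $K$-theory of a point which carries a minimal homeomorphism $\zeta$. Let $\varphi:X\to X$ be the exact map constructed in the proof of Theorem \ref{main}. For non-empty open sets $U$ and $O$ we have $(\varphi\times\zeta)^j(U\times O)=X\times\zeta^j(O)$ for all large $j$. So $\varphi\times\zeta$ is strongly transitive, and it has no periodic points. The projection onto $X$ induces an isomorphism on $K$-theory which intertwines the transfers. Since $1-\varphi_!$ is injective, \eqref{six} shows that the two algebras have the same invariant.
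\end{proof}

\section{Local homeomorphisms of connected spaces}

\subsection{Two conditions on the unit}

A local homeomorphism of a connected space is $d$-to-one for some $d$.

\begin{prop}\label{necessary}
Let $\varphi$ be a $d$-to-one local homeomorphism of a connected space $X$, where $d\ge2$, and put $\mathcal A=C^*_r(\Gamma_\varphi)$. Then
\begin{enumerate}
\item[a)] there is a homomorphism $\rho:K_0(\mathcal A)\to\mathbb Z_{d-1}$ with $\rho([1])=1$, and
\item[b)] $(d-1)[1]$ is annihilated by a power of $d!$.
\end{enumerate}
\end{prop}

\begin{proof}
a) Tensor \eqref{triangle} with $\mathcal O_d$. Evaluation at a point $x$ gives a map
$$
\ev_x:K_0(C(X)\otimes\mathcal O_d)\to K_0(\mathcal O_d)=\mathbb Z_{d-1},
$$
which does not depend on $x$ because $X$ is connected. Hence
$$
\ev_x\circ\varphi_!=\sum_{\varphi(y)=x}\ev_y=d\,\ev_x=\ev_x .
$$
If $k[1]=0$ in $K_0(\mathcal A\otimes\mathcal O_d)$, then $k[1]$ lies in the range of $1-\varphi_!$, and it follows that $d-1$ divides $k$. The map $K_0(\mathcal A)\to K_0(\mathcal A\otimes\mathcal O_d)$ vanishes on $(d-1)K_0(\mathcal A)$. So $[1]$ has order exactly $d-1$ in $K_0(\mathcal A)/(d-1)K_0(\mathcal A)$. Since $\mathbb Z_{d-1}$ is injective as a module over itself, $\rho$ exists.

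b) Write $\varphi_!(1)=d+\beta$. By \eqref{six}, $(d-1)[1]=-\iota_*\beta$. Let $q$ be the $d!$-fold covering of $X$ whose fibre over $x$ is the set of orderings of $\varphi^{-1}(x)$. Then $q^*\beta=0$. Hence $0=q_!q^*\beta=(d!+\eta)\beta$, where $\eta\in K^0(X)$ has rank zero. Elements of rank zero are nilpotent, so $(d!)^N\beta=(-\eta)^N\beta=0$ for large $N$.
\end{proof}

\subsection{Lens spaces}

\begin{lemma}\label{lens}
Let $p$ be a prime and $m\ge1$. There is a pointed, connected, finite CW-complex $L$ with $\pi_1(L)=\mathbb Z_p$ and $K^1(L)=0$, and there are pointed self-maps $\psi_1,\dots,\psi_{p-1}$ of $L$, with the following property. Let $q$ be the universal covering of $L$, and put $\beta=q_!(1)-p$ and $\nu=\sum_a\psi_a^*$. Then $\beta$ has order $p^m$, it generates $\nu(\tilde K^0(L))$, and $\nu\beta=(p-1)\beta$.
\end{lemma}

\begin{proof}
Put $N=m(p-1)$, and let $L$ be the $2N$-skeleton of the standard cell structure on $S^\infty/\mathbb Z_p$. By \cite{Kam},
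$$
K^1(L)=0,\qquad K^0(L)=\mathbb Z[\xi]/\bigl(\xi^p-1,(\xi-1)^{N+1}\bigr),
$$
where $\xi$ is the canonical flat line bundle. The augmentation ideal $J$ of $\mathbb Z[\xi]/(\xi^p-1)$ satisfies $J^p=pJ$, so $J^{N+1}=p^mJ$. Thus $\tilde K^0(L)$ is a free $\mathbb Z_{p^m}$-module on the elements $\xi^a-1$, $1\le a\le p-1$, and $\beta$ is their sum.

Let $\psi_a$ be the restriction to $L$ of a cellular self-map of $S^\infty/\mathbb Z_p$ which induces multiplication by $a$ on $\pi_1$. Then $\psi_a^*\xi=\xi^a$. Hence $\nu(\xi^b-1)=\beta$ for $1\le b\le p-1$, and the assertions follow.
\end{proof}

It follows that the inductive limit of $\tilde K^0(L)$ under $\nu$ is cyclic of order $p^m$. Let $\beta_k$ denote the image of $\beta$ from the $k$th stage, $k\ge1$. Then $\beta_1$ is a generator and $\beta_k=(p-1)\beta_{k+1}$. So $\beta_k=\beta_1$ for infinitely many $k$, and
\begin{equation}\label{sums}
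\text{every element of the limit equals }\sum_{k\in\mathcal K}\beta_k\text{ for some finite set }\mathcal K .
\end{equation}

\subsection{The construction}

\begin{prop}\label{construction}
Let $d\ge2$, and let $H_0$ and $H_1$ be countable abelian groups. Let $F$ be a finite abelian group whose order has no prime factor larger than $d$, and let $y\in F$. There is an exact $d$-to-one local homeomorphism $\varphi$ of a connected finite dimensional space $X$ such that
$$
K_0(C^*_r(\Gamma_\varphi))\simeq(\mathbb Z\oplus F\oplus H_0)/\mathbb Z(d-1,y,0),\qquad K_1(C^*_r(\Gamma_\varphi))\simeq H_1,
$$
with $[1]$ represented by $(1,0,0)$. When $F=0$ we can arrange that $\dim X\le3$.
\end{prop}

\begin{proof}
\emph{The space $Z$.} Write $F$ as a direct sum of cyclic groups $\mathbb Z_{p^m}$. Identify each of them with the inductive limit above, and use \eqref{sums} to choose a finite set $\mathcal K$ which gives the corresponding component of $y$. Consider the following pointed complexes:
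\begin{itemize}
\item two circles $a$ and $b$, whose wedge we call $R$;
\item the interval $I=[0,1]$, with base point $0$;
\item spheres $S^2_v$ and $S^3_v$, $v\in\mathbb N$;
\item for each cyclic summand of $F$, copies $L_k$, $k\ge1$, and $L'_k$, $k\in\mathcal K$, of the corresponding complex $L$.
\end{itemize}
Let $Z$ be their shrinking wedge. That is, remove the base points, take the disjoint union, and compactify with one point $*$. The space $Z$ is connected, locally connected and finite dimensional, and $\tilde K^*(Z)$ is the direct sum of the reduced $K$-groups of the summands.

Let $W\subseteq Z$ be the union of the spheres, so that $\tilde K^0(W)=K^1(W)=\Lambda$. By Lemma \ref{matrix} there are injective matrices $T_j$ with $\coker T_j\simeq H_j$. Define a pointed map $g:W\to W$ as follows. The sphere $S^{2+j}_v$ is mapped into the finite wedge of those $S^{2+j}_w$ for which $(1-T_j)_{vw}\ne0$, with these entries as degrees. The columns are finite, so $g$ is continuous at $*$. We have $1-g^*=T_j$ on $\tilde K^j(W)$.

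\emph{The graph.} Let $s:E\to Z$ be the $d$-fold covering with fibre $\{*_1,\dots,*_d\}$ over $*$ and with the following monodromy. The loop $a$ acts as the cycle $(1\,2\cdots d)$. A generator of $\pi_1(L'_k)$ acts as a $p$-cycle, which is possible since $p\le d$. The covering is trivial over all other summands. Let $a_i$ be the lift of $a$ which starts at $*_i$. Over a summand where the covering is trivial, \emph{sheet $i$} is the lift which contains $*_i$.

Put $r(*_i)=*$ for $i<d$, and $r(*_d)=1\in I$. Extend $r$ to $E$ by these rules.
\begin{enumerate}
\item[1)] The arc $a_{d-1}$ runs through $I$ from $0$ to $1$. The arc $a_d$ runs back through $I$ and then once around $b$. Sheet $1$ over $b$ is mapped to the loop $ab$.
\item[2)] On sheet $1$ over $I$ put $r(t)=t/2$. On sheet $d$ over $I$ put $r(t)=1-t$ for $t\le\frac12$. On $[\frac12,1]$ continue with a path whose range is all of $Z$. Such a path exists by the Hahn--Mazurkiewicz theorem.
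\item[3)] On sheet $1$ over $W$ put $r=g$.
\item[4)] For $k\ge2$ and $i\le p-1$, sheet $i$ over $L_k$ is mapped to $L_{k-1}$ by $\psi_i$. Note that $i<d$.
\item[5)] For $k\in\mathcal K$, sheet $d$ over $L_k$ is mapped into $I\cup L'_k$. We use a map which takes the base point to $1$ and is homotopic to the identification $L_k\to L'_k$.
\item[6)] The set $s^{-1}(L'_k)$ is mapped into $I$ by any continuous extension of the values at the points $*_i$.
\end{enumerate}
On all remaining arcs and sheets $r$ is constant. Then $r$ is continuous, and it is surjective by 2). Let $X$ be the path space and $\varphi$ the shift. By Lemma \ref{paths}, $\varphi$ is $d$-to-one and $\dim X\le\dim Z$.

\emph{Exactness.} A point of $a$ reaches $I$ in one step through $a_{d-1}$, and a point of $L'_k$ does so by 6). A point of $b$, $W$ or $L_k$ reaches $I$ or $L'_k$ in one step through sheet $d$. Finally, $t\in I$ reaches $t/2$ in one step. Hence every point reaches $I$ in exactly two steps.

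By 2), a point $t\in I$ also reaches $1-t/2$ in two steps. Every dyadic subinterval of $I$ is the image of $I$ under a composition of the maps $t/2$ and $1-t/2$. For a non-empty open set $U\subseteq Z$, the path in 2) maps some dyadic interval into $U$. So the graph is mixing, and $\varphi$ is exact.

\emph{Connectedness.} The set $s^{-1}(R)$ is connected, and $r$ maps it into $R\cup I$. This map is surjective on $\pi_1$, because the loops $a_1\cdots a_d$ and sheet $1$ over $b$ are sent to $b$ and $ab$. Now $E^{k+1}\to E$, $e\mapsto e_{k+1}$, is the pull-back of the covering $s_k$ along $r$. It follows by induction that $s_k^{-1}(R)$ is connected for all $k$. Since $Z$ is connected, every component of $E^k$ meets $s_k^{-1}(*)$. So $E^k$ is connected, and hence so is $X$.

\emph{$K$-theory.} We calculate $\Theta x=s_!r^*x$ by restricting it to each summand. The rank is multiplied by $d$. On $K^1(R)=\operatorname{Hom}(H_1(R),\mathbb Z)$, the map $\Theta$ is the transpose of $a\mapsto b$, $b\mapsto a+b$, so $1-\Theta$ is invertible there. On $\tilde K^*(W)$ we have $1-\Theta=1-g^*$. The reduced components of $\Theta x$ on the lens spaces are
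$$
(\Theta x)_{L'_k}=\rank(x)\,\beta,\qquad(\Theta x)_{L_k}=\nu(x_{L_{k-1}})+x_{L'_k},
$$
where a term is omitted if the space it refers to is not present.

Thus $1-\Theta$ is injective on $K^1(Z)$, with cokernel $H_1$. On the lens space part of $\tilde K^0(Z)$ the operator $1-\Theta$ is triangular, and hence injective. Its cokernel there is the sum of the inductive limits, which is $F$, and the element $\beta\in\tilde K^0(L'_k)$ represents $\beta_k$. So $1-\Theta$ is injective on $\tilde K^0(Z)$, with cokernel $F\oplus H_0$. Finally, $(\Theta-1)(1)$ represents $(d-1,y,0)$ in $\mathbb Z\oplus F\oplus H_0$. In particular $1-\Theta$ is injective on $K^0(Z)$. The result follows from \eqref{six} and Lemma \ref{paths}.
\end{proof}

\begin{thm}\label{connected}
Let $\mathcal A$ be a Kirchberg algebra and let $d\ge2$. Assume that the torsion subgroup of $K_0(\mathcal A)$ is finite, or that $(d-1)[1]=0$. The following are equivalent.
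\begin{enumerate}
\item[i)] $\mathcal A$ is the $C^*$-algebra of a $d$-to-one local homeomorphism of a connected space.
\item[ii)] $\mathcal A$ is the $C^*$-algebra of an exact $d$-to-one local homeomorphism of a connected finite dimensional space.
\item[iii)] Some homomorphism $\rho:K_0(\mathcal A)\to\mathbb Z_{d-1}$ takes $[1]$ to $1$, and $(d-1)[1]$ is annihilated by a power of $d!$.
\end{enumerate}
\end{thm}

\begin{proof}
In view of Proposition \ref{necessary}, only iii) $\Rightarrow$ ii) requires proof. Put $H=\ker\rho$ and $y=-(d-1)[1]\in H$. We first write $H=F\oplus H_0$, where $y\in F$ and $F$ is as in Proposition \ref{construction}. If $y=0$ we take $F=0$. Otherwise the torsion subgroup of $H$ is finite and hence a direct summand, and we let $F$ be the sum of its $p$-primary parts for $p\le d$.

The map $\mathbb Z\oplus H\to K_0(\mathcal A)$, $(k,h)\mapsto k[1]+h$, is surjective, and its kernel is generated by $(d-1,y)$. Now apply Proposition \ref{construction} with $H_1=K_1(\mathcal A)$, followed by Theorem \ref{known} and the Kirchberg--Phillips theorem.
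\end{proof}

Taking $d=2$ and $F=0$ in Proposition \ref{construction} gives the following.

\begin{cor}
Every Kirchberg algebra is stably isomorphic to the $C^*$-algebra of an exact two-to-one local homeomorphism of a connected space of dimension at most three.
\end{cor}

\begin{example}
The algebra $M_k(\mathcal O_{n+1})$ has $K_0=\mathbb Z_n$ and $[1]=k$. It therefore comes from a connected space if and only if $n$ has a divisor $e$, relatively prime to $k$, such that no prime factor of $n/\gcd(n,ek)$ exceeds $e+1$. This gives the examples in the introduction. By Proposition \ref{necessary}, $\mathcal O_\infty$ does not come from a connected space.

In contrast to Theorem \ref{main}, there is no bound on the dimension in Theorem \ref{connected}. Take $k=2$ and $n=2^{m+1}$, with $m\ge1$. Then necessarily $d=2$, and $\varphi_!(1)=1+\ell$ for a line bundle $\ell$ with $\ell^2=1$. The class $\beta=\ell-1$ satisfies $\beta^2=-2\beta$, and $\iota_*\beta=-[1]$ has order $2^m$. Hence $\beta^m=(-2)^{m-1}\beta\ne0$. A product of $m$ classes of rank zero vanishes on a space of dimension less than $2m$, so $\dim X\ge2m$.
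\end{example}

\section{Strongly transitive local homeomorphisms on closed manifolds}

In this section $M$ is a closed connected smooth manifold of dimension $n$, and $f:M\to M$ is a non-injective local diffeomorphism. A \emph{near-homeomorphism} is a uniform limit of homeomorphisms. Brown's theorem,  \cite{Br}, in the form proved by Ancel, \cite{Anc}, says the following. If the bonding maps in an inverse sequence of compact metric spaces are near-homeomorphisms, then so are the projections from the inverse limit.

\begin{lemma}\label{brown}
Let $r:M\to M$ be a near-homeomorphism which is homotopic to the identity, and assume that the compact graph $(M,M,f,r)$ is mixing. Then $f$ is homotopic to an exact local homeomorphism of $M$.
\end{lemma}

\begin{proof}
We have $E^{k+1}=\{(e,x)\in E^k\times M:s_k(e)=r(x)\}$. Let $r'$ be a homeomorphism close to $r$. For $(e,x)\in E^{k+1}$ there is a unique point $e'$ near $e$ with $s_k(e')=r'(x)$. The map $(e,x)\mapsto e'$ is a homeomorphism $E^{k+1}\to E^k$, and it is close to the projection. So all the bonding maps are near-homeomorphisms, and by Brown's theorem so is $\pi:X\to M$.

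Choose a homeomorphism $h:X\to M$ so close to $\pi$ that the two maps are homotopic. Then $h$ is also homotopic to $\pi_1$, since $\pi=r\circ\pi_1$. From $\pi\circ\sigma=f\circ\pi_1$ it follows that $h\sigma h^{-1}$ is homotopic to $f$. This map is exact by Lemma \ref{paths}.
\end{proof}

Let $n\ge2$ and $Q=[0,1]^n$. Let $Q'$ and $Q''$ be the halves of $Q$ where $x_1\le\frac12$ and $x_1\ge\frac12$, respectively.

\begin{lemma}\label{cube}
Let $e':Q'\to\Int Q$ and $e'':Q''\to\Int Q$ be orientation preserving embeddings with disjoint images, each of which extends to an embedding of a neighbourhood. There is a map $\kappa:Q\to Q$, a uniform limit of homeomorphisms fixing $\partial Q$ pointwise, such that $\kappa\circ e'$ and $\kappa\circ e''$ are the inclusions.
\end{lemma}

\begin{proof}
We use the topological disc theorem, a consequence of the stable homeomorphism theorem, \cite{Ki}, \cite{Q}. It says that two orientation preserving embeddings of an $n$-ball into a connected oriented $n$-manifold, both extending to neighbourhoods, differ by a compactly supported homeomorphism. Apply it first in $\Int Q$ and then in the complement of the first ball. We see that it suffices to treat a single pair $e',e''$.

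Let $e'$ and $e''$ shrink $Q$ by the factor $\frac12$ about its centre, and then translate by $-\frac18$ and $+\frac18$, respectively, along the first axis. First push the two boxes back together along this axis, collapsing the slab between them and keeping $\partial Q$ fixed. Then expand the middle cube radially onto $Q$, collapsing the collar onto $\partial Q$. Both maps are limits of homeomorphisms fixing $\partial Q$, and their composition is the required $\kappa$.
\end{proof}

\begin{thm}\label{manifold}
Every non-injective local diffeomorphism $f$ of a closed connected manifold is homotopic to an exact local homeomorphism. All strongly transitive local homeomorphisms homotopic to $f$ have the same $C^*$-algebra. It is a Kirchberg algebra, and its $K$-groups fit into \eqref{six} with $f_!$ in place of $\varphi_!$.
\end{thm}

\begin{proof}
The last two statements follow from Theorem \ref{known}, Proposition \ref{homotopy} and the proof of the latter. When $n=1$, $f$ is homotopic to a map $z\mapsto z^b$ with $|b|\ge2$, which is exact. Let $n\ge2$. We construct a map $r$ as in Lemma \ref{brown}.

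\emph{Step 1: A collapse.} Fix a smooth triangulation of $M$, with skeleta $M_i$. For a point with barycentric coordinates $t_v$, put $u_v=t_v/\max_wt_w$. For $0\le\epsilon<1$ let $D_i(\epsilon)$ be the compact set where at least $i+1$ of the numbers $u_v$ are $\ge1-\epsilon$. These sets decrease to $D_i(0)$ as $\epsilon\to0$, and $D_i(0)$ is a subcomplex of dimension $n-i$ in the barycentric subdivision.

For $\epsilon>0$, let $\chi:[0,1]\to[0,1]$ vanish on $[0,1-\epsilon]$ and be affine on $[1-\epsilon,1]$, with $\chi(1)=1$. Define $c:M\to M$ by replacing each $u_v$ by $\chi(u_v)$. Approximating $\chi$ by homeomorphisms shows that $c$ is a near-homeomorphism. It maps each simplex into itself, so it is homotopic to the identity. Moreover,
\begin{equation}\label{collapse}
c(M\setminus D_i(\epsilon))\subseteq M_{i-1},\qquad1\le i\le n .
\end{equation}
For an $n$-simplex $\tau$, the set $P_\tau=\tau\cap D_n(\epsilon)$ is a small neighbourhood of the barycentre $\hat\tau$, and $c$ maps $\Int P_\tau$ homeomorphically onto $\Int\tau$. The number $\epsilon$ is chosen in the next step.

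\emph{Step 2: General position.} Choose one $n$-simplex and identify it with $Q$ by a radial map, taking the barycentre to the centre. Then $Q'$ is convex in the affine structure of the simplex. Let $\theta_1$ and $\theta_2$ be two different inverse branches of $f$ on a neighbourhood of $Q$. Let $Y$ be a set consisting of one pre-image of each vertex outside $Q$. We claim that there is a diffeomorphism $g$, isotopic to the identity, such that
\begin{enumerate}
\item[a)] $g$ maps $\theta_1(Q)\cup\theta_2(Q')\cup Y$ into $\Int Q$,
\item[b)] $f(g^{-1}(\hat\tau))\in\Int Q$ for every $n$-simplex $\tau\ne Q$, and
\item[c)] for $i\ge1$, no point $z\in M_i$ satisfies $g(f^{-1}(z))\subseteq D_i(0)$.
\end{enumerate}
Choose distinct points $x_\tau\in\theta_2(\Int Q'')$. The sets $\theta_1(Q)$, $\theta_2(Q')$, $Y$ and $\{x_\tau\}$ are pairwise disjoint. The first two are convex in smooth charts, so they can be shrunk towards points by isotopies supported in small neighbourhoods. Since $n\ge2$, an isotopy can take finitely many distinct points to any prescribed distinct positions. In this way we obtain a), together with $g(x_\tau)=\hat\tau$, which gives b). Both a) and b) are open conditions.

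To obtain c), consider the compact manifold $\Xi=\{(x,y):x\ne y,\ f(x)=f(y)\}$. Compose $g$ with the flows of finitely many vector fields to get a family $g_a$, with $a$ near $0$ in some $\mathbb R^N$ and $g_0=g$. We can arrange that $a\mapsto(g_a(x),g_a(y))$ is a submersion for every $(x,y)\in\Xi$. The set of $(a,x,y)$ with
$$
(x,y)\in\Xi,\qquad f(x)\in M_i,\qquad g_a(x),\,g_a(y)\in D_i(0)
$$
is then a finite union of manifolds of dimension at most $N+i-2i<N$. Its projection to $\mathbb R^N$ has measure zero. Every $z$ has at least two pre-images, so $g_a$ satisfies c) for almost every $a$. This proves the claim.

By compactness we can now fix $\epsilon>0$ such that c) holds with $D_i(\epsilon)$ in place of $D_i(0)$, and such that $f(g^{-1}(P_\tau))\subseteq\Int Q$ for $\tau\ne Q$.

\emph{Step 3: The map $r$.} Let $\lambda$ be a homeomorphism supported in $\Int Q$ which moves $g(\theta_1(Q)\cup\theta_2(Q'))$ into $\Int P_Q$. Define affine bijections $\phi_1:Q\to Q'$ and $\phi_2:Q'\to Q''$ by
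$$
\phi_1(x)=(\tfrac12x_n,x_1,\dots,x_{n-1}),\qquad\phi_2(x)=x+(\tfrac12,0,\dots,0).
$$
If necessary, follow $\phi_j$ by the reflection $x_2\mapsto1-x_2$, so that the embedding $c\lambda g\theta_j\phi_j^{-1}$ preserves orientation. Lemma \ref{cube} applies to these two embeddings. Extend the resulting map $\kappa$ by the identity outside $Q$, and put
$$
r=\kappa\circ c\circ\lambda\circ g .
$$
Each factor is a near-homeomorphism homotopic to the identity, and hence so is $r$. By construction,
\begin{equation}\label{branches}
r\circ\theta_1=\phi_1\ \text{ on }Q,\qquad r\circ\theta_2=\phi_2\ \text{ on }Q'.
\end{equation}
Furthermore, $r(x)\in Q$ when $g(x)\in Q$, and $r(x)=c(g(x))$ when $g(x)\notin Q$.

\emph{Step 4: The graph is mixing.} By c) and \eqref{collapse}, a point of $M_i$ with $i\ge1$ reaches $M_{i-1}\cup Q$ in one step. A vertex outside $Q$ reaches $Q$ in one step by a), and a point of $Q$ does so by \eqref{branches}. Hence every point reaches $Q$ in exactly $n+1$ steps.

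By \eqref{branches}, $z\in Q$ reaches $\phi_1(z)$ in one step and $\phi_2\phi_1(z)$ in two. The maps $\phi_1$ and $\phi_2\phi_1$ take $Q$ onto its two halves. Their compositions of length $mn$ take $Q$ onto cubes of side $2^{-m}$, and these cubes cover $Q$. So for every non-empty open $O\subseteq\Int Q$, one such composition maps all of $Q$ into $O$. Thus there is a number of steps in which every point of $M$ reaches $O$.

Finally, let $U$ be an open set which meets the interior of an $n$-simplex $\tau\ne Q$. Then
$$
O=f\bigl(g^{-1}(\Int P_\tau\cap c^{-1}(U))\bigr)
$$
is a non-empty open subset of $\Int Q$, and each of its points reaches $U$ in one step. So the graph is mixing, and Lemma \ref{brown} applies.
\end{proof}

\section{The $C^*$-algebras of non-injective local homeomorphisms on an $n$-torus}\label{tori}

A local homeomorphism $T$ of $\mathbb T^n$ is homotopic to the group endomorphism given by a non-singular matrix $A\in M_n(\mathbb Z)$, its linear part. It is $D$-to-one, where $D=|\Det A|$. As in \cite{EHR} and \cite{CV}, we identify $K^*(\mathbb T^n)$ with $\bigwedge^*\mathbb Z^n$. The relation $T_!T^*=D$ shows that $T_!$ acts on $\bigwedge^p\mathbb Z^n$ by the integral matrix
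$$
\Theta_p=D\bigl(\textstyle\bigwedge^pA^t\bigr)^{-1}.
$$
The kernels in \eqref{six} are free, so the sequences split. Theorem \ref{manifold} now gives the following conclusions.

\begin{itemize}
\item[A)] Every $A\in M_n(\mathbb Z)$ with $D\ge2$ is the linear part of an exact local homeomorphism of $\mathbb T^n$.
\item[B)] All strongly transitive local homeomorphisms with such a linear part $A$ have the same $C^*$-algebra $\mathcal A_A$. It is the Kirchberg algebra with
\begin{align*}
K_0(\mathcal A_A)&\simeq\bigoplus_{p\text{ even}}\coker(1-\Theta_p)\ \oplus\bigoplus_{p\text{ odd}}\ker(1-\Theta_p),\\
K_1(\mathcal A_A)&\simeq\bigoplus_{p\text{ odd}}\coker(1-\Theta_p)\ \oplus\bigoplus_{p\text{ even}}\ker(1-\Theta_p),
\end{align*}
where $[1]$ corresponds to $1\in\mathbb Z_{D-1}=\coker(1-\Theta_0)$.
\item[C)] The algebras $\mathcal A_A$ with $D\ge2$ are precisely the simple $C^*$-algebras which arise from non-injective local homeomorphisms of $\mathbb T^n$.
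\end{itemize}

Already on the two-torus the list is longer than the one for affine maps. The matrix $A=\left(\begin{smallmatrix}2&0\\0&-1\end{smallmatrix}\right)$ gives $K_0\simeq\mathbb Z\oplus\mathbb Z_2$ with $[1]=0$, and $K_1\simeq\mathbb Z\oplus\mathbb Z_3$. This algebra does not occur in Section 6.2 of \cite{AT}.

\end{document}
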